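\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\rt}{\longrightarrow}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\uX}{\underline{\mathcal{X}}}
\newcommand{\mmod}{\mathrm{mod}\mbox{-}}
\newcommand{\umod}{\underline{\mathrm{mod}}\mbox{-}}
\newcommand{\Gprj}{\mathrm{Gprj}\mbox{-}}
\newcommand{\uGprj}{\underline{\mathrm{Gprj}}\mbox{-}}
\newcommand{\nGprj}{n\Z\mbox{-}\Gprj}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
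\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Cluster tilting for Gorenstein projective modules]{$n\Z$-cluster tilting subcategories of Gorenstein projective modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be an Iwanaga-Gorenstein artin algebra and $\CC$ an $n\Z$-cluster tilting subcategory of $\mmod\La$. By a theorem of Kvamme and of Asadollahi, Hafezi and Sadeghi, the Gorenstein projective modules in $\CC$ form an $n\Z$-cluster tilting subcategory, both of the exact category $\Gprj\La$ and of its stable category. We give a short proof of this theorem directly from the definitions. Both orthogonality conditions follow by dimension shifting, and the required approximations are syzygies of $\CC$-approximations.
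\end{abstract}

\maketitle

\section{Introduction}
Let $\La$ be an artin algebra. When $\La$ is representation-finite, Auslander's correspondence \cite{Au} describes its module category through the endomorphism algebra of an additive generator. In the higher version of this theory, due to Iyama \cite{I,I1}, the module category is replaced by an $n$-cluster tilting subcategory $\CC$ of $\mmod\La$. Jasso \cite{Ja} axiomatized such subcategories and their counterparts in exact categories. Iyama and Jasso \cite{IJ} singled out the $n\Z$-cluster tilting subcategories, whose self-extensions occur only in degrees divisible by $n$.

Asadollahi, Hafezi and Sadeghi \cite{AHS} developed Gorenstein homological algebra inside an $n\Z$-cluster tilting subcategory $\CC$. They introduced the category $\nGprj\CC$ of $n\Z$-Gorenstein projective modules, see Definition \ref{DefGP}, and their main theorem is the following.\\

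\noindent{\bf Theorem 1.} Suppose that $\La$ is Iwanaga-Gorenstein and that $\CC\subseteq\mmod\La$ is $n\Z$-cluster tilting. Then $\nGprj\CC=\CC\cap\Gprj\La$, and
\begin{itemize}
\item[$(1)$] $\nGprj\CC$ is $n\Z$-cluster tilting in the exact category $\Gprj\La$;
\item[$(2)$] $\underline{\nGprj\CC}$ is $n\Z$-cluster tilting in the triangulated category $\uGprj\La$.
\end{itemize}
\medskip

We know of two proofs. The earlier one, stated for $\CC\cap\Gprj\La$, is due to Kvamme \cite[Section 7]{K}. He characterizes cluster tilting subcategories by finite resolutions and coresolutions, extends the notion to left triangulated categories, and follows it from the module category to the stable category and then to the stabilization. This route gives more than Theorem 1, since it also treats singularity categories of non-Gorenstein algebras. The proof in \cite{AHS} uses Auslander-Buchweitz approximations, the $n$-Auslander-Reiten translation, an induction along Iyama's $\CC$-coresolutions, and a theorem of Beligiannis on functorial finiteness.

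The proof below uses none of these tools. In particular, it never resolves or coresolves a module by objects of $\CC$. Put $\CX=\CC\cap\Gprj\La$ and let $m$ be a multiple of $n$ bounding the self-injective dimension of $\La$. The hardest point in \cite{AHS} is that a Gorenstein projective module $G$ right orthogonal to $\CX$ belongs to $\CC$. Here we pass to the $m$-th \emph{injective} cosyzygy $N$ of $G$. The hypothesis on $G$ says at once that $N\in\CC$. Since injective modules have finite projective dimension, this makes $G$ \emph{left} orthogonal to $\CC$, and so $G\in\CC$. For functorial finiteness, on both sides, we simply apply $\Om^m$ to a $\CC$-approximation.

Some ingredients have earlier sources. Transporting the structure along high syzygies is the idea behind Kvamme's use of the stabilization. The computation in Proposition \ref{Closure} comes from the proof of \cite[Proposition 3.9]{AHS}. The easier half of Proposition \ref{Orthogonal} is a variant of the first part of the proof of \cite[Proposition 3.14]{AHS}, with $\Si^m\Om^mC$ in place of the Auslander-Buchweitz approximation \cite{ABu} of $C$. That injective modules over a Gorenstein ring can be ignored in high degrees is familiar from Tate cohomology \cite{Bu}. What we have not seen before is its use for the right orthogonality condition, and the resulting direct proof.

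Section 2 fixes the definitions and Section 3 contains the whole proof. We close with two observations relating the theorem to other statements of \cite{AHS}.\\

\noindent{\bf Conventions.} Modules are finitely generated right modules over the artin algebra $\La$, and $D$ is the standard duality. Subcategories are full and closed under isomorphisms, and $n\geq 1$ is fixed. An underline denotes passage to the stable category modulo projectives. We write $\Om^kM$ for a $k$-th syzygy of $M$ in any projective resolution. It is unique up to projective summands, and $\Om$ is an endofunctor of $\umod\La$. Numbered references to \cite{AHS} are to the arXiv version.

\section{Cluster tilting subcategories}
Theorem 1 involves cluster tilting subcategories of three different categories, and one definition covers them all; see \cite{I}, \cite{IJ}, \cite[Definition 4.13]{Ja} and \cite[Section 4]{K}. In a triangulated category with suspension $\Si$, we put $\Ext^i(X,Y)=\Hom(X,\Si^iY)$ for $i\in\Z$.

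\begin{definition}
A subcategory $\CM$ of an exact or triangulated category $\CE$ is \emph{$n$-cluster tilting} if the following conditions hold.
\begin{itemize}
\item[$(i)$] Each object of $\CE$ has a right and a left $\CM$-approximation. In the exact case, these can be chosen to be an admissible epimorphism and an admissible monomorphism, respectively.
\item[$(ii)$] $\CM$ coincides with each of the subcategories
\begin{align*}
{}^{\perp_n}\CM&=\{E\in\CE\mid \Ext^i_{\CE}(E,\CM)=0 \text{ for } 0<i<n\},\\
\CM^{\perp_n}&=\{E\in\CE\mid \Ext^i_{\CE}(\CM,E)=0 \text{ for } 0<i<n\}.
\end{align*}
\end{itemize}
It is \emph{$n\Z$-cluster tilting} if, in addition, $\Ext^i_{\CE}(\CM,\CM)=0$ for all $i\notin n\Z$.
\end{definition}

From now on $\CC$ is an $n\Z$-cluster tilting subcategory of $\mmod\La$, and the symbols ${}^{\perp_n}$ are taken in $\mmod\La$. By $(ii)$, $\CC$ contains the projective and the injective modules and is closed under finite direct sums and summands. Moreover,
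\begin{equation}\label{Syz}
\Om^k\CC\subseteq\CC\qquad\text{for every multiple $k\geq 0$ of $n$,}
\end{equation}
because $\Ext^i_\La(\Om^kC,C')\simeq\Ext^{i+k}_\La(C,C')=0$ for $C,C'\in\CC$ and $0<i<n$.

\section{$n\Z$-Gorenstein projective objects over Gorenstein algebras}
Gorenstein projective modules go back to Auslander and Bridger \cite{AB} and to Enochs and Jenda \cite{EJ}. We recall them together with their higher analogue from \cite{AHS}, and then prove Theorem 1.

\begin{definition}\label{DefGP}
An exact complex $\mathbf{P}$ of projective modules is \emph{totally acyclic} if $\Hom_\La(\mathbf{P},\La)$ is exact. Write $Z^j=\Ker(P^j\to P^{j+1})$. A module $G$ is \emph{Gorenstein projective} if $G\simeq Z^0$ for such a complex. It is \emph{$n\Z$-Gorenstein projective} if the complex can be chosen with $Z^j\in\CC$ for all $j\in n\Z$. These modules form the subcategories $\Gprj\La$ and $\nGprj\CC$, respectively.
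\end{definition}

For each $G\in\Gprj\La$ choose such a complex and put $\Si^jG=Z^j$ for $j\in\Z$. Thus $\Si^jG$ is Gorenstein projective, and for $k\geq 0$ the module $\Si^{j-k}G$ is a $k$-th syzygy of $\Si^jG$. The only results we quote for the proof are the following standard facts; see \cite[Chapter 2]{C}, \cite{Bu} and \cite[Section I.2]{Ha}.
\begin{itemize}
\item[(G1)] $\Gprj\La$ is closed under extensions and summands, and $\Ext^i_\La(G,P)=0$ for $G\in\Gprj\La$, $P$ projective and $i>0$. It is a Frobenius exact category whose projective-injective objects are the projective modules, and its $\Ext$ groups are those of $\mmod\La$.
\item[(G2)] $\Om$ restricts to an autoequivalence of the triangulated category $\uGprj\La$. Its quasi-inverse is the suspension $\Si$, and $\underline{\Hom}_\La(G,\Si^iH)\simeq\Ext^i_\La(G,H)$ for $G,H\in\Gprj\La$ and $i>0$.
\item[(G3)] Let $\La$ be Iwanaga-Gorenstein, that is, of finite self-injective dimension on both sides, and let $m$ bound these dimensions. Then every injective module has projective dimension at most $m$, and $\Om^mM\in\Gprj\La$ for every module $M$.
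\end{itemize}

Put $\CX=\CC\cap\Gprj\La$. This subcategory contains the projectives and is closed under finite direct sums and summands, so membership in it depends only on the stable isomorphism class of a module.

\begin{lemma}\label{Shift}
For $G\in\Gprj\La$, $M\in\mmod\La$, $i>0$ and $k\geq 0$,
\[\Ext^i_\La(G,M)\simeq\Ext^{i+k}_\La(G,\Om^kM)\simeq\Ext^i_\La(\Om^kG,\Om^kM).\]
\end{lemma}

\begin{proof}
Shift dimension along a projective resolution of $M$, using $\Ext^{>0}_\La(G,\La)=0$, and then along a projective resolution of $G$.
\end{proof}

\begin{proposition}\label{Closure}
If $X\in\CX$ and $k\in n\Z$, then $\Si^kX\in\CX$. Consequently $\nGprj\CC=\CX$.
\end{proposition}

\begin{proof}
For $k\leq 0$ this is \eqref{Syz}. For $k>0$, $C\in\CC$ and $0<i<n$, Lemma \ref{Shift} and \eqref{Syz} give
\[\Ext^i_\La(\Si^kX,C)\simeq\Ext^i_\La(X,\Om^kC)=0,\]
so $\Si^kX\in{}^{\perp_n}\CC=\CC$. Hence $\CX\subseteq\nGprj\CC$, and the reverse inclusion holds by definition.
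\end{proof}

For the rest of this section, $\La$ is Iwanaga-Gorenstein and $m$ is a positive multiple of $n$ bounding its self-injective dimensions. By \eqref{Syz} and (G3),
\begin{equation}\label{Into}
\Om^m\CC\subseteq\CX.
\end{equation}

\begin{proposition}\label{Orthogonal}
$\CX={}^{\perp_n}\CX\cap\Gprj\La=\CX^{\perp_n}\cap\Gprj\La$.
\end{proposition}

\begin{proof}
Since $\CX\subseteq\CC$, it lies in both intersections. Let $G\in\Gprj\La$. We show that $G\in\CC$ whenever $G$ lies in one of them. Throughout, $C\in\CC$ and $0<i<n$ are arbitrary.

Suppose that $G\in{}^{\perp_n}\CX$. The module $X=\Si^m\Om^mC$ belongs to $\CX$ by \eqref{Into} and Proposition \ref{Closure}, and $\Om^mC$ is an $m$-th syzygy of both $C$ and $X$. So Lemma \ref{Shift} gives
\[\Ext^i_\La(G,C)\simeq\Ext^{i+m}_\La(G,\Om^mC)\simeq\Ext^i_\La(G,X)=0.\]
Thus $G\in{}^{\perp_n}\CC=\CC$.

Suppose that $G\in\CX^{\perp_n}$. Choose an exact sequence
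\[0\rt G\rt I^0\rt\cdots\rt I^{m-1}\rt N\rt 0\]
with all $I^j$ injective. By \eqref{Into},
\[\Ext^i_\La(C,N)\simeq\Ext^{i+m}_\La(C,G)\simeq\Ext^i_\La(\Om^mC,G)=0,\]
so $N\in\CC^{\perp_n}=\CC$. By (G3) we have $\Ext^t_\La(I^j,-)=0$ for $t>m$, so the same exact sequence gives $\Ext^t_\La(G,-)\simeq\Ext^{t+m}_\La(N,-)$ for $t>m$. Together with Lemma \ref{Shift}, this yields
\[\Ext^i_\La(G,C)\simeq\Ext^{i+m}_\La(G,\Om^mC)\simeq\Ext^{i+2m}_\La(N,\Om^mC).\]
The last group vanishes, because $N,\Om^mC\in\CC$ and $i+2m\notin n\Z$. Thus $G\in{}^{\perp_n}\CC=\CC$.
\end{proof}

\begin{proposition}\label{Approx}
The following hold.
\begin{itemize}
\item[$(i)$] Each object of $\uGprj\La$ has a right and a left $\uX$-approximation.
\item[$(ii)$] Each object of $\Gprj\La$ has a right $\CX$-approximation that is an admissible epimorphism and a left $\CX$-approximation that is an admissible monomorphism.
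\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ By (G2) and Proposition \ref{Closure}, $\Om^m$ is an autoequivalence of $\uGprj\La$ that maps $\uX$ onto $\uX$. It therefore suffices to approximate an object $\Om^mG$ with $G\in\Gprj\La$, and to test against objects $\Om^mX$ with $X\in\CX$.

Let $f\colon C\to G$ and $g\colon G\to C'$ be a right and a left $\CC$-approximation in $\mmod\La$. Applying the functor $\Om^m$ of $\umod\La$ gives
\[\Om^mC\xrightarrow{\ \Om^m\underline{f}\ }\Om^mG\xrightarrow{\ \Om^m\underline{g}\ }\Om^mC',\]
whose end terms lie in $\uX$ by \eqref{Into}. By (G2), every morphism $\Om^mX\to\Om^mG$ has the form $\Om^m\underline{h}$ with $h\colon X\to G$. As $X\in\CC$, the map $h$ factors through $f$, so $\Om^m\underline{h}$ factors through $\Om^m\underline{f}$. Likewise, every morphism $\Om^mG\to\Om^mX$ has the form $\Om^m\underline{h}$ with $h\colon G\to X$, and so factors through $\Om^m\underline{g}$.

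$(ii)$ Let $u\colon X\to G$ and $v\colon G\to X'$ represent a right and a left $\uX$-approximation of $G$. Take exact sequences
\[0\to\Om G\to P\xrightarrow{p}G\to 0,\qquad 0\to G\xrightarrow{q}Q\to\Si G\to 0\]
with $P$ and $Q$ projective. By (G1), a stably zero map into $G$ factors through $p$, and a stably zero map out of $G$ factors through $q$. Hence the epimorphism $(u\ \ p)\colon X\oplus P\to G$ and the monomorphism $\binom{v}{q}\colon G\to X'\oplus Q$ are a right and a left $\CX$-approximation. The kernel of the first is an extension of $X$ by $\Om G$, and the cokernel of the second is an extension of $\Si G$ by $X'$. Both are Gorenstein projective, so the two maps are admissible.
\end{proof}

\noindent\textit{Proof of Theorem 1.}
By Proposition \ref{Closure}, $\nGprj\CC=\CX$. By (G1) and (G2), the groups $\Ext^i$ with $i>0$ in $\Gprj\La$ and in $\uGprj\La$ agree with $\Ext^i_\La$. So Propositions \ref{Orthogonal} and \ref{Approx} say that $\CX$ and $\uX$ are $n$-cluster tilting in these categories.

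The vanishing $\Ext^i_\La(\CX,\CX)=0$ for positive $i\notin n\Z$ is inherited from $\CC$, which gives $(1)$. For $(2)$, write an arbitrary integer $i\notin n\Z$ as $r+k$ with $0<r<n$ and $k\in n\Z$. For $X,X'\in\CX$ we get
\[\underline{\Hom}_\La(X,\Si^iX')\simeq\Ext^r_\La(X,\Si^kX')=0\]
by Proposition \ref{Closure}. \qed

\section{Observations}
The two observations below are not needed for Theorem 1. They recover results of \cite{AHS} and \cite{K} from the statements above.

First, the hypothesis of Theorem 1 can be placed on $\CC$ instead of $\La$. Following \cite{AHS}, call $\CC$ \emph{$n\Z$-Gorenstein} if each $C\in\CC$ satisfies $\Om^kC\in\nGprj\CC$ for some multiple $k\geq0$ of $n$, and the same holds for $D\CC\subseteq\mmod\La^{\op}$. This is equivalent to $\La$ being Iwanaga-Gorenstein \cite[Theorem 3.7]{AHS}. One direction is \eqref{Into} with Proposition \ref{Closure}, applied to $\La$ and $\La^{\op}$. For the other we follow \cite[Proposition 3.8]{AHS}. Since $D\La\in\CC$, some syzygy $G=\Om^kD\La$ is Gorenstein projective, and Lemma \ref{Shift} gives
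\[\Ext^1_\La(\Si G,G)\simeq\Ext^1_\La(\Si^{k+1}G,D\La)=0.\]
So a sequence $0\to G\to Q\to\Si G\to0$ with $Q$ projective splits, and $D\La$ has finite projective dimension. The same argument applies over $\La^{\op}$.

Second, let $\La$ be Iwanaga-Gorenstein and let $m$ be as in Section 3. Buchweitz \cite{Bu} showed that sending a module to its stalk complex gives a triangle equivalence
\[\Phi\colon\uGprj\La\rt\D_{\rm sg}(\La)=\D^b(\La)/\D^{\rm perf}(\La).\]
For $C\in\CC$ and $k\in n\Z$ we have $C[k]\simeq(\Om^mC)[m+k]\simeq\Phi(\Si^{m+k}\Om^mC)$ in $\D_{\rm sg}(\La)$, and $\Si^{m+k}\Om^mC\in\CX$ by \eqref{Into} and Proposition \ref{Closure}. Hence the essential image of $\uX$ consists exactly of the objects isomorphic to such a $C[k]$. By Theorem 1, these objects form an $n\Z$-cluster tilting subcategory of $\D_{\rm sg}(\La)$. This is the Gorenstein case of the main theorem of \cite{K}; see also \cite[Section 5]{AHS}.

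\end{document}
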